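\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Three test functions: a short proof of the radial\\
invariance principle for non-homogeneous random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgiou, Mijatovi\'c and Wade proved that the rescaled norm of a zero-drift
random walk with asymptotically constant radial and total variances converges
to a Bessel process. We give a short direct proof, by applying Taylor's formula
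to $\sqrt{1+|x|^2}$, to a Gaussian, and to $|x|^p$. It uses no diffusion
approximation theorem and no earlier result about the walk. It also needs no
Markov property, and only moments of some order $p>2$ in place of fourth moments.
\end{abstract}

\section{Introduction}

Write $|x|$ for the Euclidean norm and $\hat x=x/|x|$, with $\hat 0$ a fixed unit
vector. For a process $(X_k)_{k\ge0}$ in $\R^d$ with non-random $X_0$, put
\[
\Delta_k=X_{k+1}-X_k,\qquad R_n(t)=n^{-1/2}|X_{\lfloor nt\rfloor}|.
\]
Let $\rho$ be the Bessel process of dimension $V$ started at $0$. Thus $\rho$ is
continuous and non-negative, and $Y=\rho^2$ solves $dY=V\,dt+2\sqrt Y\,dB$,
$Y(0)=0$, for a Brownian motion $B$. Let $D$ be the Skorokhod space of real
c\`adl\`ag paths on $[0,\infty)$.

\begin{theoremA}[Georgiou, Mijatovi\'c and Wade \cite{GMW}]
Let $X$ be a time-homogeneous Markov chain on an unbounded Borel set
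$\mathbb X\subseteq\R^d$, $d\ge2$, and let $M(x)=\E[\Delta_0\Delta_0^\top\mid X_0=x]$.
Assume the following, where $x$ ranges over $\mathbb X$.
\begin{itemize}
\item[\rm(A0)] $\sup_x\E[|\Delta_0|^4\mid X_0=x]<\infty$.
\item[\rm(A1)] $\E[\Delta_0\mid X_0=x]=0$ for all $x$.
\item[\rm(A2)] $\inf_x\tr M(x)>0$.
\item[\rm(A3)] For some positive-definite matrix function $\sigma^2$ on the unit sphere,
$\eps(r):=\sup_{|x|\ge r}\|M(x)-\sigma^2(\hat x)\|_{\rm op}\to0$ as $r\to\infty$.
\item[\rm(A4)] For some constants $0<U<V$ and all unit vectors $\theta$,
$\theta^\top\sigma^2(\theta)\theta=U$ and $\tr\sigma^2(\theta)=V$.
If $V=2U$, then also $\eps(r)=O(r^{-\delta})$ for some $\delta>0$.
\end{itemize}
Normalise so that $U=1$. Then $R_n$ converges weakly to $\rho$ in $D$.
\end{theoremA}

\paragraph{Previous work.}
Bessel limits for Markov chains on the half-line go back to Lamperti \cite{Lam};
see \cite{BK,DKW} for later developments. Klebaner \cite{Kle} and Kersting
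\cite{Ker} obtained Gamma limits at a single time under weaker moment conditions
than Lamperti's. Theorem~A is a functional limit theorem for a process $|X|$ that
is in general not Markov.

The only proof of Theorem~A known to us is the original one. (The full invariance
principle of \cite{GMW2} has stronger hypotheses and uses Theorem~A as an input.)
That proof verifies five limits concerning the jumps and compensators associated
with $R_n^2$. It then rests on three further results: the diffusion approximation
theorem \cite[Theorem 7.4.1]{EK}, Yamada--Watanabe uniqueness for the squared
Bessel equation, and the nullity theorem of Georgiou, Menshikov, Mijatovi\'c and
Wade \cite{GMMW}. The last of these says that $X$ spends a vanishing fraction of
its time in any bounded set.

\paragraph{What is new.}
We give a proof that uses none of these three results and no estimates on
compensators or maximal jumps. It rests on two observations. First, nullity
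follows in a few lines from the existence of a strictly convex function of linear
growth. Second, the conditional Laplace transform of $\rho^2$, viewed as a function
of a point of $\R^d$, is a Gaussian. It has bounded derivatives, even at the origin,
so a telescoping sum identifies the limit for all $V$ at once.

The same proof gives a more general theorem. Given a filtration $(\F_k)$, write
$\E_k=\E[\,\cdot\mid\F_k]$ and
\[
U_k=\E_k\langle\hat X_k,\Delta_k\rangle^2,\qquad V_k=\E_k|\Delta_k|^2,\qquad
\eta_k=|U_k-1|+|V_k-V|.
\]

\begin{theoremB}
Let $X$ be an $(\F_k)$-martingale in $\R^d$, $d\ge1$, with non-random $X_0$.
Suppose that, for some constants $p>2$ and $K,v,V>0$:
\begin{itemize}
\item[\rm(H1)] $\E_k|\Delta_k|^p\le K$ a.s.\ for all $k$;
\item[\rm(H2)] $V_k\ge v$ a.s.\ for all $k$;
\item[\rm(H3)] for each $\eps>0$ there is $r<\infty$ such that $\eta_k\le\eps$ a.s.\ on
$\{|X_k|>r\}$, for all $k$.
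\end{itemize}
Then $R_n$ converges weakly to $\rho$ in $D$.
\end{theoremB}

Theorem~B contains Theorem~A. Indeed, (A0) and (A1) make $X$ a martingale
satisfying (H1) with $p=4$, and (A2) gives (H2). By (A3) and (A4) with $U=1$, we
have $\eta_k\le(d+1)\eps(r)$ on $\{|X_k|>r\}$, which gives (H3). The rate condition
in the critical case $V=2U$ is not needed.

\paragraph{Tools and credit.}
We use Doob's $L^p$ inequality and two textbook criteria for weak convergence.
On a metric space it suffices to test bounded Lipschitz functions
\cite[proof of Theorem 2.1]{Bil}. Random vectors in $[0,\infty)^\ell$ converge in law
to a given vector if their Laplace transforms converge pointwise to its Laplace
transform \cite[Theorem 5.3]{Kal}. About $\rho$ we use only path continuity and the
classical formula \eqref{eq:bessel}, whose derivation we include.

The individual techniques are classical. Lemma~\ref{lem:null} is a smoothed,
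discrete form of the local time bound from Tanaka's formula. Lemma~\ref{lem:fdd}
uses Lindeberg's telescoping argument \cite{Lin} along a solution of the backward
equation, and iterates Laplace transforms as one does for branching processes with
immigration \cite{KW}. Lemma~\ref{lem:max} is a standard martingale moment bound
(cf.\ \cite{DFJ}), proved here for completeness.

\section{Proof of Theorem B}

By Jensen's inequality we may lower $p$ and enlarge $K$ so that $2<p\le3$ and
$\E_k|\Delta_k|^q\le K$ for $q\in\{1,2,p\}$. Then $\eta_k\le2K+V+1$, and
orthogonality of martingale increments gives
\begin{equation}\label{eq:L2}
\E|X_{j+h}-X_j|^2\le Kh .
\end{equation}

\subsection*{Step 1. Bounded sets do not matter}

\begin{lemma}\label{lem:null}
As $m\to\infty$, $\frac1m\sum_{k<m}\E\eta_k\to0$.
\end{lemma}

\begin{proof}
The function $f(x)=\sqrt{1+|x|^2}$ is $1$-Lipschitz, and
\[
\nabla^2f=f^{-3}\big((1+|x|^2)I-xx^\top\big)\ \ge\ f^{-3}I .
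\]
Fix $r>0$. Choose $L>0$ with $KL^{2-p}\le v/2$, so that
$\E_k[|\Delta_k|^2\ind{|\Delta_k|\le L}]\ge v/2$ by (H1) and (H2).
With $c=\frac12(1+r+L)^{-3}$, Taylor's formula gives, for all $x,z\in\R^d$,
\[
f(x+z)-f(x)-\langle\nabla f(x),z\rangle\ \ge\ c\,|z|^2\,\ind{|x|\le r,\ |z|\le L}.
\]
Put $x=X_k$ and $z=\Delta_k$, take expectations, and sum over $k<m$. The linear
term has mean zero, so by \eqref{eq:L2},
\begin{equation}\label{eq:occ}
\frac{cv}{2}\sum_{k<m}\P(|X_k|\le r)\ \le\ \E f(X_m)-f(X_0)\ \le\ \E|X_m-X_0|\ \le\ \sqrt{Km}.
\end{equation}
Given $\eps>0$, take $r$ from (H3). Then $\E\eta_k\le\eps+(2K+V+1)\P(|X_k|\le r)$,
and \eqref{eq:occ} gives $\limsup_m\frac1m\sum_{k<m}\E\eta_k\le\eps$.
\end{proof}

\subsection*{Step 2. Identifying the limit}

\begin{lemma}\label{lem:fdd}
The finite-dimensional distributions of $R_n$ converge to those of $\rho$.
\end{lemma}

\begin{proof}
Fix $\lambda\ge0$ and $0\le s<t$. For $\tau\ge0$ let
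\[
a(\tau)=\frac{\lambda}{1+2\lambda\tau},\qquad b(\tau)=(1+2\lambda\tau)^{-V/2},\qquad
g(\tau,y)=b(\tau)e^{-a(\tau)y}.
\]
Since $a'=-2a^2$ and $b'=-Vab$, we have
$\partial_\tau g=(2a^2y-Va)g=2y\,\partial_y^2g+V\partial_yg$. By It\^o's formula the
bounded process $g(t-\cdot\,,\rho(\cdot)^2)$ is a martingale on $[0,t]$. This gives
the classical formula \cite[Chapter XI, \S1]{RY}
\begin{equation}\label{eq:bessel}
\E\big[e^{-\lambda\rho(t)^2}\,\big|\,\rho(s'),\ s'\le s\big]=g(t-s,\rho(s)^2).
\end{equation}
We claim that the walk satisfies the same formula asymptotically: with
$j=\lfloor ns\rfloor$,
\begin{equation}\label{eq:walk}
\E\,\Big|\,\E_j\,e^{-\lambda R_n(t)^2}-g(t-s,R_n(s)^2)\Big|\longrightarrow0 .
\end{equation}

Consider the Gaussian $u(\tau,x)=g(\tau,|x|^2)$ on $[0,t]\times\R^d$. Each of its
partial derivatives is bounded (if $\lambda=0$ then $u\equiv1$), and
\begin{equation}\label{eq:der}
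\partial_\tau u=(2a^2|x|^2-Va)\,u,\qquad \tfrac12\nabla^2u=(2a^2xx^\top-aI)\,u .
\end{equation}
For $1/n\le\tau\le t$, Taylor's formula, first in time and then in space, gives
\begin{equation}\label{eq:taylor}
u(\tau-\tfrac1n,x+z)-u(\tau,x)
=\langle\nabla u,z\rangle+\tfrac12z^\top(\nabla^2u)z-\tfrac1n\partial_\tau u
+O\big(n^{-2}+n^{-1}|z|+|z|^p\big).
\end{equation}
The derivatives are evaluated at $(\tau,x)$, and the error is uniform in
$\tau,x,z,n$. We used that the spatial remainder is
$O(\min(|z|^2,|z|^3))=O(|z|^p)$.

Let $m=\lfloor nt\rfloor$ and $W_k=u\big((m-k)/n,\,X_k/\sqrt n\big)$ for $0\le k\le m$.
For $k<m$, apply \eqref{eq:taylor} with $\tau=(m-k)/n$, $x=X_k/\sqrt n$ and
$z=\Delta_k/\sqrt n$, and take $\E_k$. The linear term vanishes, and \eqref{eq:der}
and (H1) give
\[
\E_kW_{k+1}-W_k=\frac{au}{n}\Big(2a|x|^2(U_k-1)-(V_k-V)\Big)+O(n^{-p/2}),
\]
with a non-random implied constant. Since $a\le\lambda$, $u\le1$ and
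$2a|x|^2u\le2/e<1$, the main term is at most $\lambda\eta_k/n$ in absolute value.
Summing over $j\le k<m$ and using Lemma~\ref{lem:null},
\[
\E\,|\E_jW_m-W_j|\ \le\ \frac\lambda n\sum_{k<m}\E\eta_k+O(n^{1-p/2})\longrightarrow0 .
\]
As $W_m=e^{-\lambda R_n(t)^2}$ and $W_j=g(t-s,R_n(s)^2)+O(1/n)$, this proves
\eqref{eq:walk}.

Now let $0=t_0<\dots<t_\ell$. For $\lambda_0,\dots,\lambda_\ell\ge0$ put
$\Phi_n(\lambda_0,\dots,\lambda_\ell)=\E\exp\big(-\sum_{i\le\ell}\lambda_iR_n(t_i)^2\big)$,
and define $\Phi$ in the same way for $\rho$. Apply \eqref{eq:walk} with
$(s,t,\lambda)=(t_{\ell-1},t_\ell,\lambda_\ell)$. The factors with $i<\ell$ are
$\F_j$-measurable and at most $1$, so
\[
\Phi_n(\lambda_0,\dots,\lambda_\ell)
=b(t-s)\,\Phi_n\big(\lambda_0,\dots,\lambda_{\ell-2},\,\lambda_{\ell-1}+a(t-s)\big)+o(1).
\]
By \eqref{eq:bessel}, $\Phi$ satisfies the same recursion without the $o(1)$. Since
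$R_n(0)\to0=\rho(0)$, induction on $\ell$ gives $\Phi_n\to\Phi$ pointwise. Hence
$(R_n(t_i)^2)_{i\le\ell}$ converges in law to $(\rho(t_i)^2)_{i\le\ell}$, and we take
square roots.
\end{proof}

\subsection*{Step 3. From finitely many times to paths}

\begin{lemma}\label{lem:max}
There is $C=C(K,p)$ such that $\E\max_{0\le i\le h}|X_{j+i}-X_j|^p\le Ch^{p/2}$ for
all integers $j\ge0$ and $h\ge1$.
\end{lemma}

\begin{proof}
The Hessian of $|x|^p$ has norm $p(p-1)|x|^{p-2}\le6|x|^{p-2}$. Since $0<p-2\le1$,
Taylor's formula gives
\[
|x+z|^p\le|x|^p+p|x|^{p-2}\langle x,z\rangle+3|x|^{p-2}|z|^2+3|z|^p .
\]
Put $x=S_i:=X_{j+i}-X_j$ and $z=\Delta_{j+i}$, where $i<h$. The linear term again has
mean zero, and $\E|S_i|^{p-2}\le(Kh)^{p/2-1}$ by \eqref{eq:L2} and Jensen's
inequality. Summing over $i<h$ gives $\E|S_h|^p\le3(Kh)^{p/2}+3Kh$. Now apply Doob's
$L^p$ inequality to the submartingale $|S_i|$.
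\end{proof}

\begin{proof}[Proof of Theorem B]
Fix integers $T,N\ge1$. For $w\in D$ write $\|w\|_T=\sup_{t\le T}|w(t)|$, and let
$\pi w(t)=w\big(\min(\lfloor Nt\rfloor/N,\,T)\big)$ be the path sampled on a grid.
Let $n\ge N$. On each of the $NT$ grid intervals the walk makes at most
$\lceil n/N\rceil\le2n/N$ steps, so Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:grid}
\E\|R_n-\pi R_n\|_T^p\ \le\ NT\cdot C\,(2/N)^{p/2}\ \le\ 3CTN^{1-p/2}.
\end{equation}
The Skorokhod metric of \cite[\S3.5]{EK} satisfies
$\dist(w,w')\le\|w-w'\|_T+e^{-T}$ (take the identity time change). Let
$F:D\to[0,1]$ be $1$-Lipschitz for this metric. Then $F(\pi w)$ is a bounded
continuous function of the finitely many values $w(i/N)$, $0\le i\le NT$. So
$\E F(\pi R_n)\to\E F(\pi\rho)$ by Lemma~\ref{lem:fdd}. By the triangle inequality
and \eqref{eq:grid},
\[
\limsup_{n\to\infty}|\E F(R_n)-\E F(\rho)|
\ \le\ \big(3CTN^{1-p/2}\big)^{1/p}+\E\min(1,\|\rho-\pi\rho\|_T)+2e^{-T}.
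\]
As $N\to\infty$ the first two terms tend to $0$, because $p>2$ and $\rho$ is
continuous. Letting $T\to\infty$ gives $\E F(R_n)\to\E F(\rho)$. This proves
Theorem~B, and with it Theorem~A.
\end{proof}

\begin{remark}
The bound \eqref{eq:occ} also reproves the nullity theorem of \cite{GMMW}, for any
martingale satisfying only (H1) and (H2). Let $\nu_m=\sum_{k<m}\ind{|X_k|\le r}$.
Then $\E\sum_i2^{-i}\nu_{2^i}<\infty$, so $2^{-i}\nu_{2^i}\to0$ a.s. Since $\nu_m$ is
non-decreasing and at most $m$, it follows that $\nu_m/m\to0$ a.s.\ and in $L^q$ for
every $q\in[1,\infty)$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BK} J.~Bertoin and I.~Kortchemski, Self-similar scaling limits of Markov
chains on the positive integers, \emph{Ann. Appl. Probab.} 26 (2016), 2556--2595.
arXiv:1412.1068.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed.,
Wiley, 1999.

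\bibitem{DKW} D.~Denisov, D.~Korshunov and V.~Wachtel, \emph{At the Edge of
Criticality: Markov Chains with Asymptotically Zero Drift}. arXiv:1612.01592.

\bibitem{DFJ} S.~W.~Dharmadhikari, V.~Fabian and K.~Jogdeo, Bounds on the moments of
martingales, \emph{Ann. Math. Statist.} 39 (1968), 1719--1723.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization
and Convergence}, Wiley, 1986.

\bibitem{GMMW} N.~Georgiou, M.~V.~Menshikov, A.~Mijatovi\'c and A.~R.~Wade, Anomalous
recurrence properties of many-dimensional zero-drift random walks, \emph{Adv. in
Appl. Probab.} 48A (2016), 99--118. arXiv:1506.08541.

\bibitem{GMW} N.~Georgiou, A.~Mijatovi\'c and A.~R.~Wade, A radial invariance
principle for non-homogeneous random walks, \emph{Electron. Commun. Probab.} 23
(2018), no.~56, 1--11. arXiv:1708.07683.

\bibitem{GMW2} N.~Georgiou, A.~Mijatovi\'c and A.~R.~Wade, Invariance principle for
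non-homogeneous random walks, \emph{Electron. J. Probab.} 24 (2019), no.~48, 1--38.
arXiv:1801.07882.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{KW} K.~Kawazu and S.~Watanabe, Branching processes with immigration and
related limit theorems, \emph{Theory Probab. Appl.} 16 (1971), 36--54.

\bibitem{Ker} G.~Kersting, Asymptotic $\Gamma$-distribution for stochastic difference
equations, \emph{Stochastic Process. Appl.} 40 (1992), 15--28.

\bibitem{Kle} F.~C.~Klebaner, Stochastic difference equations and generalized gamma
distributions, \emph{Ann. Probab.} 17 (1989), 178--188.

\bibitem{Lam} J.~Lamperti, A new class of probability limit theorems, \emph{J. Math.
Mech.} 11 (1962), 749--772.

\bibitem{Lin} J.~W.~Lindeberg, Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung, \emph{Math. Z.} 15 (1922), 211--225.

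\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion},
3rd ed., Springer, 1999.

\end{thebibliography}
\end{document}
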